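\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\ball}{\mathbb{B}^d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ds}{\,d\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Frame characterization of Hardy spaces on the sphere]
{An elementary proof of the frame characterization of Hardy spaces on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F.~Dai's theorem that the Hardy spaces
$H^p(\sph)$, $0<p<\infty$, are characterized by square functions of
polynomial frame coefficients. The coefficients are estimated, for all $p$,
by applying Green's formula to one explicit subharmonic function. The converse
follows by duality when $p>1$ and by one stopping rule when $p\le 1$. The proof
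uses no atoms, molecules, covering arguments, multiplier theorems or
vector-valued maximal inequalities. The only maximal theorem needed is the
classical one for Poisson integrals.
\end{abstract}

\maketitle

\section{Introduction and summary of the main result}

\subsection{Notation and basic facts}
Let $d\ge3$ and $n=d-1$. Let $\ball$ be the open unit ball of $\mathbb R^d$,
and equip its boundary $\sph$ with the rotation invariant probability measure
$\sigma$. We write $|E|=\sigma(E)$, $d(x,y)$ for the geodesic distance and
$B(x,r)$ for the closed cap of center $x$ and radius $r$. Integrals with no
indicated domain are over $\sph$. The pairing $\lb f,\eta\rb$ of a distribution
with a smooth function is bilinear. Constants in $\lesssim$ and $\asymp$ depend
only on $d$, $p$ and the function $\phi$ fixed below.

Put $\nu=(d-2)/2$ and $P_k=\frac{k+\nu}{\nu}C_k^\nu$, where $C_k^\nu$ is the
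ultraspherical polynomial. Then $P_k(x\cdot y)$ is the kernel of the projection
$Y_k$ onto the spherical harmonics of degree $k$, and
$|P_k|\le P_k(1)\asymp(k+1)^{n-1}$ on $[-1,1]$; see [SW, Ch.~IV].
With $p_z(y)=(1-|z|^2)|z-y|^{-d}$, the Poisson integral of a distribution $f$
and its radial maximal function are
\[
P[f](rx)=\lb f,p_{rx}\rb=\sum_{k\ge0}r^kY_kf(x),\qquad
P^+f(x)=\sup_{0\le r<1}|P[f](rx)|.
\]
The space $H^p$, $0<p<\infty$, consists of the distributions with
$\|f\|_{H^p}:=\|P^+f\|_p<\infty$. We use the Hardy--Littlewood maximal theorem
in the form
\begin{equation}\label{max}
\|P^+g\|_s\le C_{d,s}\|g\|_s,\qquad 1<s<\infty .
\end{equation}
Our other tools are the mean value property, Harnack's inequality, Green's
formula, and Bernstein's inequality for trigonometric polynomials.

\subsection{The polynomial frame on $\sph$}
The frame of [D] is built from two pieces of data. The first is, for each
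$j\ge1$, a cubature formula exact for spherical polynomials of degree at most
$2^{j+4}$, whose nodes $x_{j,k}$ are at mutual distance at least
$\gamma_d2^{-j-4}$ and whose weights satisfy
$0\le\lambda_{j,k}\le C_d2^{-jn}$. Such formulae are constructed in [MNW] and
[BD]; we use no other property of them. For $j=0$ there is one node, of weight
$1$. The second is a smooth function $\phi\ge0$, supported in
$\{\frac12\le|s|\le2\}$, with $\sum_{j\in\mathbb Z}\phi(2^{-j}s)^2=1$ for
$s\ne0$.

Let $\cB_j$ be the family of caps $B=B(x_{j,k},2^{-j}\pi)$, and let
$\cB=\bigcup_{j\ge0}\cB_j$. For such a cap write $x_B=x_{j,k}$ and
$\lambda_B=\lambda_{j,k}$. In any formula involving $B$, the letter $j$ denotes
its level. The frame elements are
\[
\psi_B(x)=\sqrt{\lambda_B}\,G_j(x\cdot x_B),\qquad G_0=1,\qquad
G_j=\sum_{k\ge0}\phi(2^{1-j}k)P_k\quad(j\ge1).
\]
If $Q$ is a spherical polynomial and $j\ge1$, exactness of the cubature formula
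gives $\sum_{B\in\cB_j}\lb Q,\psi_B\rb\psi_B=\sum_k\phi(2^{1-j}k)^2Y_kQ$.
The level $j=0$ contributes $Y_0Q$. Hence
\begin{equation}\label{rep}
Q=\sum_{B\in\cB}\lb Q,\psi_B\rb\psi_B\qquad\text{(a finite sum).}
\end{equation}

\subsection{Summary of the main result}
For a complex sequence $a=\{a_B\}_{B\in\cB}$ set
\[
S_\psi(a)=\Bigl(\sum_B|a_B|^2|\psi_B|^2\Bigr)^{1/2},\qquad
S_\chi(a)=\Bigl(\sum_B|a_B|^2|B|^{-1}\chi_B\Bigr)^{1/2}.
\]
We prove the following result, which is the main theorem (Theorem 1.1) of [D].

\begin{thm}[Dai]\label{main}
Let $0<p<\infty$.

{\rm(i)} Let $f\in H^p$ and $a_B=\lb f,\psi_B\rb$. Then $f=\sum_Ba_B\psi_B$,
with unconditional convergence in $H^p$, and
\[
\|f\|_{H^p}\asymp\|S_\psi(a)\|_p\asymp\|S_\chi(a)\|_p .
\]

{\rm(ii)} Let $a$ be any sequence for which $S_\psi(a)$ or $S_\chi(a)$ lies in
$L^p$. Then $\sum_Ba_B\psi_B$ converges unconditionally in $H^p$, and its sum
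$f$ satisfies
\[
\|f\|_{H^p}\lesssim\|S_\psi(a)\|_p\lesssim\|S_\chi(a)\|_p .
\]
\end{thm}

The proof in [D] relies on Strichartz's multiplier theorem [Str], a Peetre-type
maximal inequality for polynomials, the Fefferman--Stein vector-valued
inequality, and Colzani's atomic and molecular theorems [Co]. Narcowich,
Petrushev and Ward [NPW] characterize the Triebel--Lizorkin spaces by frames of
this kind, but those spaces are defined by square functions; their
identification with $H^p$ in [IP] is deduced from Theorem~\ref{main}. In the
setting of heat kernels, [DKKP1] and [DKKP2] connect maximal and square
functions through atoms. Recently Chen, Fan, Lin and Wang [CFLW], following
[Ch], compared $P^+f$ with the area integral without atoms. They use changes of
aperture, finite propagation speed and a truncated reproducing formula for one
inequality, and quote the other. None of these results is used here, and we
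also prove the kernel estimate that we need.

Our argument has two main steps.

First, let $u=P[f]$ and let $h$ be a harmonic majorant of $|u|^q$, where $q<p$.
Then $|u|^2h^{(p-2)/q}+Mh^{p/q}$ is subharmonic for large $M$, and Green's
formula gives a weighted $L^2$ bound for $\nabla u$ which controls the frame
coefficients. The closest precedents known to us are the classical use of
$\Delta(u^p)$ for $1<p\le2$ [St, Ch.~IV], and the method of Merryfield [M] and
Li [L], in which $|\nabla u|^2$ is multiplied by a cutoff of a smoothed
characteristic function. Weighting by a power of a maximal function is a device
from martingale theory; see Garsia [G].

Second, for $p\le1$ we stop the series $\sum a_B\psi_B$ when a partial square
function becomes large, as Burkholder and Gundy [BG] do for martingales. Our
square function varies slowly enough for the discarded terms to be bounded
\emph{pointwise}, so the geometry of level sets plays no role. The outcome is a
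distribution inequality of the type used by Fefferman and Stein [FS].

Section 2 contains three lemmas. In Section 3 we reduce Theorem~\ref{main}, for
every $p$, to an inequality for finite sums, and prove that inequality for
$p>1$. Section 4 proves it for $p\le1$.

\section{Three lemmas}

The first lemma is known (see [BD, Lemma 3.3]). Its proof is a form of the usual
summation by parts.

\begin{lem}\label{kernel}
Let $\varphi\in C^\infty(\mathbb R)$ be supported in $[\frac14,1]$, let
$R\ge1$, and let $K=\sum_k\varphi(k/R)P_k$. For every integer $\ell\ge1$,
\[
|K(\cos\theta)|\le C_{d,\ell}\|\varphi\|_{C^{2\ell}}\,R^n(1+R\theta)^{-2\ell},
\qquad 0\le\theta\le\pi .
\]
\end{lem}

\begin{proof}
Let $\|\varphi\|_{C^{2\ell}}=1$. Clearly $|K|\le CR^n$, so we may assume
$R\ge8\ell$. The three-term recurrence for $C_k^\nu$ reads
\[
2tP_k(t)=\Bigl(1-\frac{\nu}{k+1+\nu}\Bigr)P_{k+1}(t)
+\Bigl(1+\frac{\nu}{k-1+\nu}\Bigr)P_{k-1}(t),\qquad k\ge1 .
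\]
Thus, for $m$ compactly supported in $[2,\infty)$, we have
$2(t-1)\sum m(k)P_k(t)=\sum Dm(k)P_k(t)$, where
\[
Dm(s)=m(s+1)-2m(s)+m(s-1)+\frac{\nu}{s+\nu}\bigl(m(s+1)-m(s-1)\bigr).
\]
The operator $D$ widens supports by at most $1$ on each side. As long as they
stay in $[R/8,2R]$, Leibniz's rule shows that the bounds $|m^{(i)}|\le AR^{-i}$
for $i\le i_0$ imply $|(Dm)^{(i)}|\le CAR^{-2-i}$ for $i\le i_0-2$. For
$m(s)=\varphi(s/R)$ it follows that $D^\ell m$ is supported in $[R/8,2R]$ and
bounded by $CR^{-2\ell}$. Hence
$(1-\cos\theta)^\ell|K(\cos\theta)|\le CR^{n-2\ell}$, which together with
$|K|\le CR^n$ proves the lemma.
\end{proof}

For $B\in\cB_j$ and an integrable function $g\ge0$, put
\[
B'=B(x_B,2^{-j-1}),\qquad \rho_B(x)=1+2^jd(x,x_B),\qquad
g_B=2^{jn}\int g\,\rho_B^{-d}\ds .
\]
We have $|B'|\asymp|B|\asymp2^{-jn}$, and
\begin{equation}\label{sum}
2^{jn}\int\rho_B^{-d}\ds\asymp1,\qquad
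\sum_{B\in\cB_j}\rho_B(x)^{-d}\lesssim1 .
\end{equation}
The first estimate holds because $d>n$. The second follows by comparing the sum
with an integral, the nodes being separated.

Let $I_j=[1-2^{-j},1-2^{-j-1})$. Since $|rx-y|^2=(1-r)^2+r|x-y|^2$, we have
$p_{rx}(y)\asymp2^{jn}(1+2^jd(x,y))^{-d}$ for $r\in I_j$. By the triangle
inequality, the ratio of $1+2^jd(x,y)$ to $\rho_B(y)$ lies between
$\rho_B(x)^{-1}$ and $\rho_B(x)$. Therefore
\begin{equation}\label{harn}
\rho_B(x)^{-d}g_B\lesssim P[g](rx)\lesssim\rho_B(x)^{d}g_B,
\qquad B\in\cB_j,\quad r\in I_j,\quad x\in\sph .
\end{equation}

Given $p$, we fix the exponents
\[
(q,\alpha,\beta)=
\begin{cases}
(\frac p2,\ 2-\frac4p,\ 2),&0<p\le2,\\[2pt]
(p-2,\ 1,\ \frac p{p-2}),&2<p<\infty,
\end{cases}
\qquad\quad N=d+d|\alpha| .
\]
In both cases $\beta=p/q=\alpha+2/q>1$. For a sequence $b=\{b_B\}_{B\in\cB}$
define
\[
S(b)=\Bigl(\sum_B|b_B|^22^{jn}\chi_{B'}\Bigr)^{1/2},\qquad
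T(b)=\Bigl(\sum_B|b_B|^22^{jn}\rho_B^{-N}\Bigr)^{1/2}.
\]
The next lemma reduces $L^p$ bounds for $T(b)$ to weighted $\ell^2$ bounds, in
the spirit of Rubio de Francia's extrapolation [R]. The Euclidean analogue of
part (b) is in Frazier and Jawerth [FJ].

\begin{lem}\label{test}
{\rm(a)} Let $F\ge0$, $\|F\|_p\le1$ and $A>0$. Suppose that
\begin{equation}\label{hyp}
\sum_B|b_B|^2g_B^{\alpha}\le A\|g\|_\beta^\beta
\quad\text{for all $g\in L^\beta$ with $g\ge1+F^q$.}
\end{equation}
Then $\|T(b)\|_p\lesssim\sqrt A$.

{\rm(b)} For every sequence $b$, $\|T(b)\|_p\asymp\|S(b)\|_p$.
\end{lem}

\begin{proof}
(a) We may take $A=1$. Write $T=T(b)$.

If $p\le2$, let $g=1+F^q$ and $W=P^+g\ge1$. Then $\|g\|_2\le2$, and
$\|W\|_2\lesssim1$ by \eqref{max}. As $\alpha\le0$, \eqref{harn} gives
$W^\alpha\lesssim\rho_B^{d|\alpha|}g_B^\alpha$. Hence, by \eqref{sum},
\[
\int T^2W^\alpha\ds\lesssim\sum_B|b_B|^2g_B^\alpha\le4 .
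\]
Wherever $T^p>W^2$ we have $T^{p-2}\le W^\alpha$. So $T^p\le W^2+T^2W^\alpha$,
and $\|T\|_p\lesssim1$.

If $p>2$, then $\beta$ is conjugate to $p/2$. Given $v\ge0$ with
$\|v\|_\beta\le1$, let $g=1+F^q+v$. Then
$\int T^2v\ds\le\sum_B|b_B|^2g_B\le3^\beta$, and so $\|T\|_p^2\le3^\beta$.

(b) Clearly $S(b)\lesssim T(b)$. For the converse we assume
$\|S(b)\|_p\le1$ and verify \eqref{hyp} for $F=S(b)$, with $A\lesssim1$. Note
that $F^2\le g^{\beta-\alpha}$. If $p\le2$, then
$g_B\gtrsim|B'|^{-1}\int_{B'}g\ds$, and Jensen's inequality gives
$g_B^\alpha\lesssim2^{jn}\int_{B'}g^\alpha\ds$. Thus
\[
\sum_B|b_B|^2g_B^\alpha\lesssim\int F^2g^\alpha\ds\le\|g\|_\beta^\beta .
\]
If $p>2$, then $g_B\lesssim P^+g$ on $B'$ by \eqref{harn}. H\"older's inequality
and \eqref{max} give
\[
\sum_B|b_B|^2g_B\lesssim\int F^2P^+g\ds\le\int g^{\beta-1}P^+g\ds
\lesssim\|g\|_\beta^\beta .\qedhere
\]
\end{proof}

The third lemma takes the place of both the multiplier theorem and the atomic
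decomposition.

\begin{lem}\label{green}
Let $f\in H^p$, and let $g\in L^\beta$ satisfy $g\ge1+(P^+f)^q$. Put $u=P[f]$
and $h=P[g]$. Then
\[
|u(0)|^2h(0)^\alpha+\int_{\ball}(1-|z|)\,|\nabla u|^2h^\alpha\,dz
\lesssim\|g\|_\beta^\beta .
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{major}
|u|^q\lesssim h\quad\text{in }\ball .
\end{equation}
This is a version of the Hardy--Littlewood sub-mean value inequality (cf.\
[FS]). Fix $0<s<1$ and let $v(z)=u(sz)$. Since $v$ is bounded and $h\ge1$, the
number $A=\sup_{\ball}|v|^q/h$ is finite. It suffices to bound $A$ uniformly in
$s$.

Let $z\in\ball$ and $\delta=1-|z|$, and let $U$ be the Euclidean ball of center
$z$ and radius $\delta/2$. If $ry\in U$ with $r\ge0$ and $y\in\sph$, then
$|y-z|\le2\delta$ and $|v(ry)|^q\le g(y)$. Each radius meets $U$ in a segment of
length at most $\delta$. In polar coordinates we obtain
\[
\frac1{\operatorname{vol}U}\int_U|v(w)|^q\,dw
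\lesssim\delta^{1-d}\int_{|y-z|\le2\delta}g(y)\ds(y)\lesssim h(z).
\]
If $q\ge1$, the mean value property and Jensen's inequality give $A\lesssim1$.
If $q<1$, Harnack's inequality gives $|v|^q\lesssim Ah(z)$ on $U$, whence
\[
|v(z)|\le\frac1{\operatorname{vol}U}\int_U|v|^{1-q}|v|^q\,dw
\lesssim\bigl(Ah(z)\bigr)^{1/q-1}h(z).
\]
Thus $A^{1/q}\lesssim A^{1/q-1}$, and again $A\lesssim1$. This proves
\eqref{major}.

Since $u$ and $h$ are harmonic,
\begin{align*}
\Delta(|u|^2h^\alpha)
&=2h^\alpha|\nabla u|^2
+4\alpha h^{\alpha-1}\operatorname{Re}(\bar u\nabla u)\cdot\nabla h
+\alpha(\alpha-1)|u|^2h^{\alpha-2}|\nabla h|^2\\
&\ge h^\alpha|\nabla u|^2-(3\alpha^2+\alpha)|u|^2h^{\alpha-2}|\nabla h|^2,\\
\Delta(h^\beta)&=\beta(\beta-1)h^{\beta-2}|\nabla h|^2 .
\end{align*}
By \eqref{major}, $|u|^2h^\alpha\lesssim h^\beta$. As $\beta>1$, there is a
constant $M=M(d,p)>0$ such that $V=|u|^2h^\alpha+Mh^\beta$ satisfies
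\[
\Delta V\ge h^\alpha|\nabla u|^2,\qquad |u|^2h^\alpha\le V\lesssim h^\beta .
\]
For $0<R<1$, Green's formula gives, with a constant $c_d>0$,
\[
V(0)+c_d\int_{|z|<R}\bigl(|z|^{2-d}-R^{2-d}\bigr)\Delta V\,dz
=\int V(Rx)\ds(x)\lesssim\int h(Rx)^\beta\ds(x).
\]
The last integral is at most $\|g\|_\beta^\beta$. Now use
$|z|^{2-d}-R^{2-d}\ge R-|z|$ and let $R\to1$.
\end{proof}

\section{Proof of Theorem 1.1 for $1<p<\infty$}

Until the last step of this section, $p$ is any number in $(0,\infty)$. The
cubature weights may be very small, so we work with
\[
\Psi_B(x)=2^{-jn/2}G_j(x\cdot x_B).
\]
Then $\psi_B=\mu_B\Psi_B$, where $\mu_B=(2^{jn}\lambda_B)^{1/2}\lesssim1$. We
claim that
\begin{equation}\label{loc}
2^{jn/2}\chi_{B'}\lesssim|\Psi_B|\le P^+\Psi_B
\lesssim2^{jn/2}\rho_B^{-3N/2-d}.
\end{equation}
This is trivial for $j=0$. For $j\ge1$, the upper bound is Lemma~\ref{kernel}
with $R=2^j$ and $\varphi(s)=\phi(2s)r^{2^js}$, $s>0$. The constant is
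independent of $j$ and $r$, because each $s$-derivative of $e^{-\kappa s}$ is
bounded on $[\frac14,1]$ uniformly in $\kappa\ge0$. For the lower bound we argue
as in [D]. Since $\phi$ is continuous and nonnegative and $\phi(1)=1$, we have
$\max_{[-1,1]}|G_j|=G_j(1)\asymp2^{jn}$. Bernstein's inequality then gives
$G_j(\cos\theta)\ge\frac12G_j(1)$ for $0\le\theta\le2^{-j-1}$.

\begin{lem}\label{anal}
If $0<p<\infty$, $f\in H^p$ and $c_B=\lb f,\Psi_B\rb$, then
$\|T(c)\|_p\lesssim\|f\|_{H^p}$.
\end{lem}

\begin{proof}
Assume $\|f\|_{H^p}\le1$. We verify \eqref{hyp} for the sequence $c$, with
$F=P^+f$ and $A\lesssim1$. Let $g$, $u$, $h$ be as in Lemma~\ref{green}.

For $j\ge1$ and $r\in I_j$, let $K$ be the kernel of Lemma~\ref{kernel} with
$R=2^j$ and $\varphi(s)=\phi(2s)s^{-1}r^{1-2^js}$, $s>0$. Since
$2^j\log(1/r)\le2$, each derivative of $\varphi$ is bounded uniformly in $j$ and
$r$. From $\partial_r[u(ry)]=\sum_kkr^{k-1}Y_kf(y)$ we get
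\[
c_B=2^{-j-jn/2}\int K(x_B\cdot y)\,\partial_r[u(ry)]\ds(y),\qquad B\in\cB_j .
\]
By Lemma~\ref{kernel}, the Cauchy--Schwarz inequality and \eqref{sum},
\[
|c_B|^2\lesssim2^{-2j}\int\rho_B(y)^{-N}|\nabla u(ry)|^2\ds(y).
\]
Also $g_B^\alpha\lesssim\rho_B(y)^{d|\alpha|}h(ry)^\alpha$ by \eqref{harn}.
Summing over $\cB_j$ with the help of \eqref{sum}, we find
\[
\sum_{B\in\cB_j}|c_B|^2g_B^\alpha
\lesssim2^{-2j}\int|\nabla u(ry)|^2h(ry)^\alpha\ds(y).
\]
The average of the right side over $r\in I_j$ is comparable to
$\int_{|z|\in I_j}(1-|z|)|\nabla u|^2h^\alpha\,dz$. For the single cap of level
$0$ we have $c_B=u(0)$ and $g_B\asymp h(0)$. Summing over $j$ and applying
Lemma~\ref{green} gives \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $1<p<\infty$]
We show that, for any $0<p<\infty$, the theorem follows from the inequality
\begin{equation}\label{syn}
\Bigl\|\sum_Bb_B\Psi_B\Bigr\|_{H^p}\lesssim\|T(b)\|_p
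\qquad\text{for finitely supported $b$,}
\end{equation}
and then we prove \eqref{syn} for $p>1$.

First we deduce (ii). Put $b_B=\mu_Ba_B$, so that $a_B\psi_B=b_B\Psi_B$. By
\eqref{loc}, $S(b)\lesssim S_\psi(a)\lesssim T(b)$, and evidently
$S(b)\lesssim S_\chi(a)\lesssim T(a)$. Lemma~\ref{test}(b) therefore gives
\begin{equation}\label{chain}
\|T(b)\|_p\asymp\|S_\psi(a)\|_p\lesssim\|S_\chi(a)\|_p\lesssim\|T(a)\|_p .
\end{equation}
Under either hypothesis of (ii), $T(b)\in L^p$. In particular $T(b)$ is finite at
some point, so $b_B=O(2^{jN/2})$. Moreover, $\cB_j$ has $O(2^{jn})$ elements, and
$\Psi_B$ contains only harmonics of degree $k\asymp2^j$ when $j\ge1$. For smooth
$\eta$ and every $m$, integration by parts with the Laplace--Beltrami operator
gives $\|Y_k\eta\|_\infty\le C_m(k+1)^{n-1-2m}\|\eta\|_{C^{2m}}$. Hence
$\sum_Bb_B\lb\Psi_B,\eta\rb$ converges absolutely and defines a distribution $f$.

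Taking $\eta=p_z$, we see that for every finite $\cF\subset\cB$,
\[
P^+\Bigl(f-\sum_{B\in\cF}b_B\Psi_B\Bigr)\le\liminf_{J\to\infty}
P^+\Bigl(\sum_{j\le J}\ \sum_{B\in\cB_j\setminus\cF}b_B\Psi_B\Bigr).
\]
By Fatou's lemma and \eqref{syn},
\[
\Bigl\|f-\sum_{B\in\cF}a_B\psi_B\Bigr\|_{H^p}
\lesssim\|T(b\chi_{\cB\setminus\cF})\|_p .
\]
The case $\cF=\emptyset$, together with \eqref{chain}, gives the inequalities in
(ii). By dominated convergence, the right side tends to $0$ as $\cF$ increases to
$\cB$ in any manner. This is unconditional convergence.

Next we deduce (i). Here $a_B=\mu_B\lb f,\Psi_B\rb$, so
$\|T(a)\|_p\lesssim\|f\|_{H^p}$ by Lemma~\ref{anal}. By \eqref{chain} and (ii),
the series converges unconditionally to some $\tilde f$ with
\[
\|\tilde f\|_{H^p}\lesssim\|S_\psi(a)\|_p\lesssim\|S_\chi(a)\|_p
\lesssim\|f\|_{H^p}.
\]
For each spherical polynomial $Q$, \eqref{rep} gives
$\lb\tilde f,Q\rb=\sum_B\lb f,\psi_B\rb\lb\psi_B,Q\rb=\lb f,Q\rb$. Polynomials
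are dense in $C^\infty(\sph)$, so $\tilde f=f$.

Finally, let $1<p<\infty$ and $p'=p/(p-1)$, and let $f=\sum b_B\Psi_B$ be a
finite sum. Given $v\in L^{p'}$, put $c_B=\lb v,\Psi_B\rb$. Lemma~\ref{anal} for
the exponent $p'$ and \eqref{max} give $\|S(c)\|_{p'}\lesssim\|v\|_{p'}$. Since
$2^{jn}|B'|\asymp1$,
\[
\Bigl|\int fv\ds\Bigr|\le\sum_B|b_B||c_B|\lesssim\int S(b)S(c)\ds
\lesssim\|S(b)\|_p\|v\|_{p'} .
\]
Thus $\|f\|_{H^p}\lesssim\|f\|_p\lesssim\|S(b)\|_p\lesssim\|T(b)\|_p$, which is
\eqref{syn}.
\end{proof}

We record the case $p=2$ of the last estimate:
\begin{equation}\label{bessel}
\Bigl\|P^+\Bigl(\sum_Bb_B\Psi_B\Bigr)\Bigr\|_2^2\lesssim\sum_B|b_B|^2 .
\end{equation}

\section{Proof of Theorem 1.1 for $0<p\le1$}

By Section 3, only \eqref{syn} remains to be proved. Let $f=\sum b_B\Psi_B$ be a
finite sum, let $T=T(b)$, and put
\[
\tau_j=\sum_{B\in\cB_j}|b_B|^22^{jn}\rho_B^{-N},\qquad
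T_j^2=\sum_{i=0}^j\tau_i,\qquad E_j=\sum_{i=0}^j2^{i-j}\tau_i .
\]
Then $T_j$ increases to $T$, and $\sum_{j\ge0}E_j=2T^2$.

The triangle inequality gives $\tau_i(y)\le(1+2^id(x,y))^N\tau_i(x)$ for all
$x,y$. By convexity, $(1+\varepsilon s)^N\le1+\varepsilon(1+s)^N$ for $s\ge0$
and $0\le\varepsilon\le1$; we use this with $\varepsilon=2^{i-j}$. Summing over
$i\le j$, we obtain, for $B\in\cB_j$ and $x\in\sph$,
\begin{align}
T_j(x)^2&\le\rho_B(x)^N\,T_j(x_B)^2,\label{slow1}\\
T_j(x_B)^2&\le T_j(x)^2+\rho_B(x)^NE_j(x).\label{slow2}
\end{align}

Fix $t>0$. Call $B\in\cB_j$ \emph{good} if $T_j(x_B)^2\le2t^2$, and \emph{bad}
otherwise. Write $f=f_1+f_2$, where $f_1$ is the sum over the good caps.

If $B$ is good, then $T_j^2\le2^{N+1}t^2$ on $B'$ by \eqref{slow1}. Since
$2^{jn}\int_{B'}\rho_B^{-N}\ds\asymp1$, \eqref{bessel} gives
\begin{equation}\label{good}
\|P^+f_1\|_2^2\lesssim\sum_{B\ \mathrm{good}}|b_B|^2
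\lesssim\int\sum_j\tau_j\,\chi_{\{T_j^2\le2^{N+1}t^2\}}\ds
\lesssim\int\min(T,t)^2\ds .
\end{equation}
The last step holds because, at each point, the indices $j$ that contribute form
an initial segment. The sum is therefore at most $\min(T^2,2^{N+1}t^2)$.

Now let $B$ be bad, and let $x$ satisfy $T(x)\le t$. Then
$t^2\le\rho_B(x)^NE_j(x)$ by \eqref{slow2}, and
$|b_B|2^{jn/2}\le t\rho_B(x)^{N/2}$ by the definition of $T$. Hence, by
\eqref{loc},
\[
|b_B|\,P^+\Psi_B(x)\lesssim t\,\rho_B(x)^{-N-d}\le t^{-1}E_j(x)\rho_B(x)^{-d}.
\]
Summing over the bad caps and using \eqref{sum}, we get
\[
P^+f_2(x)\lesssim t^{-1}\sum_jE_j(x)=2t^{-1}T(x)^2\le2t .
\]
Thus $P^+f_2\le C_0t$ on $\{T\le t\}$, with $C_0=C_0(d,p,\phi)$. Together with
\eqref{good} and Chebyshev's inequality, this yields
\[
|\{P^+f>(C_0+1)t\}|\le|\{T>t\}|+|\{P^+f_1>t\}|
\lesssim t^{-2}\int\min(T,t)^2\ds .
\]
Multiplying by $t^{p-1}$ and integrating over $t>0$, we conclude that
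\[
\|P^+f\|_p^p\lesssim\int\!\!\int_0^\infty t^{p-3}\min(T,t)^2\,dt\ds
=\Bigl(\frac1p+\frac1{2-p}\Bigr)\|T\|_p^p .
\]
This is \eqref{syn}, and Theorem~\ref{main} is proved for all $0<p<\infty$.\qed

\begin{thebibliography}{DKKP2}

\bibitem[BD]{BD} G. Brown and F. Dai, \emph{Approximation of smooth functions on
compact two-point homogeneous spaces}, J. Funct. Anal. \textbf{220} (2005),
401--423.

\bibitem[BG]{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and
interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124}
(1970), 249--304.

\bibitem[Ch]{Ch} J. Chen, \emph{Fefferman--Stein type distribution function
inequalities on product spaces}, arXiv:2611.11186.

\bibitem[CFLW]{CFLW} J. Chen, D. Fan, S. Lin and M. Wang, \emph{Hardy spaces on
product spheres}, arXiv:2612.33111.

\bibitem[Co]{Co} L. Colzani, \emph{Hardy spaces on unit spheres}, Boll. Un. Mat.
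Ital. C (6) \textbf{4} (1985), 219--244.

\bibitem[D]{D} F. Dai, \emph{Characterizations of function spaces on the sphere
using frames}, Trans. Amer. Math. Soc. \textbf{359} (2007), 567--589.

\bibitem[DKKP1]{DKKP1} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev,
\emph{Compactly supported frames for spaces of distributions associated with
nonnegative self-adjoint operators}, Studia Math. \textbf{225} (2014), 115--163.

\bibitem[DKKP2]{DKKP2} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev,
\emph{Hardy spaces associated with non-negative self-adjoint operators},
arXiv:1409.0424.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several
variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem[FJ]{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990),
34--170.

\bibitem[G]{G} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on
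Recent Progress}, Benjamin, 1973.

\bibitem[IP]{IP} K. Ivanov and P. Petrushev, \emph{Nonlinear $n$-term
approximation of harmonic functions from shifts of the Newtonian kernel},
arXiv:1808.08641.

\bibitem[L]{L} J. Li, \emph{On Fefferman--Stein type inequality on Shilov
boundaries and applications}, arXiv:2311.05291.

\bibitem[M]{M} K. G. Merryfield, \emph{On the area integral, Carleson measures
and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34} (1985), 663--685.

\bibitem[MNW]{MNW} H. N. Mhaskar, F. J. Narcowich and J. D. Ward,
\emph{Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature},
Math. Comp. \textbf{70} (2001), 1113--1130.

\bibitem[NPW]{NPW} F. J. Narcowich, P. Petrushev and J. D. Ward,
\emph{Decomposition of Besov and Triebel--Lizorkin spaces on the sphere},
J. Funct. Anal. \textbf{238} (2006), 530--564.

\bibitem[R]{R} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$
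weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier
Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

\bibitem[Str]{Str} R. S. Strichartz, \emph{Multipliers for spherical harmonic
expansions}, Trans. Amer. Math. Soc. \textbf{167} (1972), 115--124.

\end{thebibliography}

\end{document}
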